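# Matrix rank in input-sparsity time by counting and halving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheung, Kwok and Lau showed that min{rank A, k} can be computed over any field in O(|A| + min{k^ω, k|A|}) operations, and that this many independent columns can be found in O((|A| + k^ω) log n) operations. We give a simpler proof. We compress the matrix by adding each column to a few random buckets, and the analysis only counts 0/1 vectors in an affine subspace. We then recover independent columns deterministically, by halving the buckets. A short addendum removes the factor log n over every field.

## 1. Introduction

Let $A$ be an $m\times n$ matrix over a field $F$, given as a list of its $|A|$ nonzero entries. As in [CKL], $A$ has no zero row or column, so $|A|\ge\max\{m,n\}$. We assume $n\ge2$. Field operations and operations on indices, including drawing a random index, have unit cost.

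Fix a constant $2<\omega\le3$ such that $N\times N$ matrices can be multiplied in $O(N^\omega)$ operations. This is the usual convention under which fast Gaussian elimination, used both in [CKL] and here, takes $O(N^\omega)$ operations.

**Theorem 1.** *Fix an integer $c\ge1$. Let $1\le k\le m\le n$ and $t=\min\{\operatorname{rank}A,k\}$. There are randomized algorithms with error probability $O(n^{-c})$ that*

- *(a) compute $t$ in $O(|A|+k^\omega)$ operations;*
- *(b) find $t$ linearly independent columns of $A$ in $O((|A|+k^\omega)\log n)$ operations;*
- *(c) compute $t$ in $O(k|A|)$ operations.*

Running the cheaper of (a) and (c) costs $O(|A|+\min\{k^\omega,k|A|\})$. So this is the main theorem of Cheung, Kwok and Lau [CKL, Theorem 1.1], and (b) matches the precise bound of their Theorem 2.7. Their error probabilities are $O(n^{-1/3})$ for the rank and $O(n^{-1/3}\log n)$ for the columns.

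When $F$ is small, [CKL] count all operations in an extension field of size $n^{O(1)}$. We need that convention only for (c). Parts (a) and (b) run in $F$ itself.

### Previous work

The proof in [CKL] compresses $A$ along a random, nearly regular bipartite "magical graph" whose edges carry random field elements. Hall's theorem and a union bound over all subsets of a column basis produce a matching. The matching shows that a symbolic determinant is nonzero. The Schwartz–Zippel lemma, over a large enough field, then shows that the rank survives. To find columns, the construction is repeated $O(\log n)$ times, and a degree bound ensures progress. Part (c) calls Wiedemann's black-box algorithm [W] on the compressed matrix.

Over the reals, Chepurko, Clarkson, Kacham and Woodruff [CCKW] compute $r=\operatorname{rank}A$ in $O(|A|+r^\omega)$ time. Cherapanamjeri, Silwal, Woodruff and Zhou [CSWZ] find a basis within the same bound. Both add subspace embeddings to the sketch of [CKL], and recent work over general fields also imports that sketch [BKZ].

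Storjohann and Yang [SY1] compute rank profiles in $2r^3+(r^2+m+n+|A|)^{1+o(1)}$ operations, and bring fast matrix multiplication to their approach in [SY2]. Fischer and Schmidt [FS, §4] give a simplified analysis of a sketch of Wiedemann with logarithmic sparsity. Their analysis again uses Hall's theorem, a union bound over subsets, and Schwartz–Zippel over a large field.

### What is new

Parts (a) and (b) follow from two lemmas with proofs of a few lines each.

| Step | [CKL] | This paper |
|---|---|---|
| Sketch | Nearly regular random graph with random coefficients | Plain sums over random buckets |
| Why rank survives | Hall's theorem, union bound over subsets, Schwartz–Zippel | One count and a union bound over $t$ rows |
| Small fields | Field extension | Nothing to do |
| Finding columns | A fresh random graph in each round, with a degree bound | Deterministic halving |

The simplification comes from asking less of the sketch. [CKL] construct one that has constant sparsity and $O(k)$ columns at the same time. We do not reprove that intermediate statement, because the theorem does not need it. Our counting lemma gives the two properties separately, and we use them one after the other.

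Part (c) needs no sketch: it is Wiedemann's algorithm, stopped early. This is classical material that [CKL] cite without proof. We prove the form we need in Section 4, so that no work is hidden. Section 5, which is not needed for Theorem 1, improves (b) to $O(|A|+k^\omega)$. I know of no earlier proof of that bound over arbitrary fields.

Several ideas are borrowed. Compressing both sides and then searching inside the selected buckets is the plan of [CKL]. Counting the points of a subspace through determining coordinates is due to Odlyzko [O]. Composing a very sparse sketch with a denser one is standard in numerical linear algebra; see [CCKW, CSWZ]. Binary search on linear combinations of columns appears in [SY1].

For (a) and (b) we cite only the following.

**Fast elimination** [BH, IMH; see also JPS]. *For a matrix over any field with both dimensions at most $N$, one can compute its rank, a maximal set of independent columns, and its inverse if it is nonsingular, in $O(N^\omega)$ operations.*

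## 2. Two lemmas

Let $B$ be a matrix with $q$ columns. Write $\operatorname{size}(B)$ for its number of nonzero entries plus its two dimensions.

A *$(d,\ell)$-sketch* is a random $q\times\ell$ matrix $S$ whose rows are independent and uniform among the 0/1 vectors with exactly $d$ ones. In other words, each column of $B$ is placed in $d$ of $\ell$ buckets, and the columns of $BS$ are the bucket sums. Drawing $S$ and forming $BS$ takes $O(d\operatorname{size}(B)+\ell)$ operations. This also bounds $\operatorname{size}(BS)$.

**Lemma 2 (counting).** *If $\operatorname{rank}B\ge t$ and $\ell\ge t+d$, then*
$$\Pr[\operatorname{rank}(BS)<t]\le t\left(\frac{t+d}{\ell}\right)^{d}.$$

*Proof.* Multiplying $B$ on the left cannot increase $\operatorname{rank}(BS)$. So, after renumbering columns, we may assume $B=[\,I_t\mid B'\,]$. Let $s_1,\dots,s_q$ be the rows of $S$. Row $i$ of $BS$ is then $s_i+w_i$, where $w_i$ depends only on $s_{t+1},\dots,s_q$.

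Fix $i\le t$ and condition on all rows of $S$ except $s_i$. Row $i$ of $BS$ lies in the span of the earlier rows exactly when $s_i$ lies in a fixed affine subspace $W\subseteq F^\ell$ of dimension less than $t$.

There are $t$ coordinates whose values determine a point of $W$. On those coordinates, $s_i$ is a 0/1 vector with at most $d$ ones. Therefore
$$\Pr[s_i\in W]\le\frac{\sum_{j\le d}\binom tj}{\binom\ell d}\le\frac{\binom{t+d}d}{\binom\ell d}\le\left(\frac{t+d}{\ell}\right)^d.$$
Take a union bound over $i$. ∎

**Lemma 3 (halving).** *Given $B$, $S$ and the position of a nonsingular $t\times t$ submatrix of $BS$, one can deterministically find a nonsingular $t\times t$ submatrix of $B$ in $O((d\operatorname{size}(B)+t^\omega)\log(2q))$ operations.*

*Proof.* Keep only the $t$ given rows of $B$. We then have $t$ sets of columns, namely the given buckets, whose sums form a basis of $F^t$.

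Cut each set into two halves, as evenly as possible. The sums of the $2t$ halves span $F^t$, so elimination finds $t$ halves whose sums form a basis. Keep these and repeat.

After $\lceil\log_2q\rceil$ rounds, every set has at most one element. The sums still form a basis, so they are $t$ independent columns. Each column always lies in at most $d$ of the sets, so a round costs $O(d\operatorname{size}(B)+t^\omega)$. ∎

## 3. Proof of (a) and (b)

Put $\delta=(1-2/\omega)/5>0$, so that
$$k^2n^{5\delta}=(k^\omega)^{2/\omega}\,n^{1-2/\omega}\le k^\omega+n.\tag{1}$$

**Algorithm.** Set $A_0=A$. For $i=1,2,3,4$, draw a fresh $(d_i,\ell_i)$-sketch $S_i$ and set
$$A_i=(A_{i-1}S_i)^{\mathsf T}.$$
The parameters are as follows.

| | $d_i$ | $\ell_i$ |
|---|---|---|
| $i=1,2$ | $\lceil(c+1)/\delta\rceil=O(1)$ | $\lceil n^\delta(k+d_i)\rceil=O(kn^\delta)$ |
| $i=3,4$ | $\lceil(c+1)\log_2n\rceil$ | $2(k+d_i)=O(k+\log n)$ |

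For (a), compute $t'=\min\{\operatorname{rank}A_4,k\}$ by elimination and output it.

For (b), choose $t'$ independent columns of $A_4$, and then $t'$ independent rows within them. This gives a nonsingular $t'\times t'$ submatrix of $A_4$. Apply Lemma 3 four times to obtain one in $A_3$, $A_2$, $A_1$ and finally $A$. Output its column indices.

**Correctness.** No step increases the rank. The parameters satisfy $((k+d_i)/\ell_i)^{d_i}\le n^{-c-1}$. By Lemma 2, each step takes the rank below $t$ with probability at most $kn^{-c-1}\le n^{-c}$. Hence $t'=t$ with probability at least $1-4n^{-c}$.

**Cost.** In the first two steps $d_i=O(1)$, and $A_0$ and $A_1$ have size $O(|A|+kn^\delta)$. In the last two steps $d_i=O(\log n)$, and both dimensions of $A_2$ and $A_3$ are $O(kn^\delta)$. By (1) and $n\le|A|$, every step therefore satisfies
$$d_i\operatorname{size}(A_{i-1})+\ell_i=O(|A|+k^2n^{2\delta}\log n)=O(|A|+k^\omega).\tag{2}$$

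The matrix $A_4$ is $\ell_4\times\ell_3$, so elimination on it costs $O((k+\log n)^\omega)=O(k^\omega+n)$. This proves (a).

All dimensions are $n^{O(1)}$. So by (2), each use of Lemma 3 costs $O((|A|+k^\omega)\log n)$. This proves (b). ∎

## 4. Proof of (c): Wiedemann's algorithm, stopped early

The method is Wiedemann's [W], with diagonal scaling as in Eberly and Kaltofen [EK]. We use two textbook facts.

- **Berlekamp–Massey** [M]. Given $a_1,\dots,a_N$, one can find in $O(N^2)$ operations the least $\lambda\ge0$ such that some recurrence $a_{j+\lambda}=\sum_{0\le i<\lambda}\gamma_i a_{j+i}$ holds for all $1\le j\le N-\lambda$.
- **Schwartz–Zippel** [S]. For a finite set $\Sigma$ of field elements, a nonzero polynomial of degree $D$ vanishes with probability at most $D/|\Sigma|$ when its variables are drawn independently and uniformly from $\Sigma$.

Take $|\Sigma|=n^{c+2}$. If $F$ is too small, work in an extension of degree $O(\log n)$. One can be constructed in $(\log n)^{O(1)}$ operations with failure probability at most $n^{-c}$ [R].

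**Algorithm.** Draw diagonal matrices $X$ (of order $n$) and $Y$ (of order $m$), and vectors $u,v$ of length $m$, with independent uniform entries from $\Sigma$. Let
$$M=YAXA^{\mathsf T},\qquad a_j=u^{\mathsf T}M^jv\quad(1\le j\le2k).$$
Compute $\lambda$ for this sequence and output $\min\{\lambda,k\}$.

Applying $M$ to a vector, one factor at a time, costs $O(|A|)$. The total cost is $O(k|A|+k^2)=O(k|A|)$.

**Upper bound on $\lambda$.** Let $r=\operatorname{rank}A$. The vectors $Mv,\dots,M^{r+1}v$ lie in a space of dimension at most $r$, so one is a combination of its predecessors. Multiplying that relation by $u^{\mathsf T}M^{j-1}$ gives a recurrence of order at most $r$. Thus $\lambda\le r$.

**Lower bound on $\lambda$.** Let $H=(a_{i+j-1})_{i,j=1}^t$. If $\lambda<t$, then column $\lambda+1$ of $H$ is a combination of the earlier columns, so $\det H=0$. Now $\det H$ is a polynomial of degree $O(k^2)$ in the entries of $X,Y,u,v$. By Schwartz–Zippel, it suffices to find one point over the algebraic closure where it is nonzero.

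Choose a nonsingular $t\times t$ submatrix of $A$. Set to zero the entries of $X$ outside its columns and the entries of $Y,u,v$ outside its rows. This reduces us to the case where $A$ is $t\times t$ and nonsingular.

We claim that some $X,Y$ give $M$ exactly $t$ distinct nonzero eigenvalues. This is clear for $t=1$. For $t>1$, delete a row $i$ and a column $j$ of $A$ so that the rest is nonsingular. Set $Y_{ii}=X_{jj}=0$ and choose the other entries by induction. Then row $i$ of $M$ is zero, and the eigenvalues of $M$ are $0$ and $t-1$ distinct nonzero values.

Hence the discriminant of the characteristic polynomial of $M$ is a nonzero polynomial in $X,Y$. So is $\det M=(\det A)^2\det X\det Y$. Any point where their product is nonzero proves the claim.

Write $M=P\Lambda P^{-1}$ with $\Lambda=\operatorname{diag}(\mu_1,\dots,\mu_t)$. Take $v=P\mathbf1$ and $u^{\mathsf T}=\mathbf1^{\mathsf T}P^{-1}$, so that $a_j=\sum_i\mu_i^j$. Then $H=V^{\mathsf T}\Lambda V$ for the Vandermonde matrix $V=(\mu_i^{j-1})$, and $\det H\ne0$.

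Thus $t\le\lambda\le r$ with probability $1-O(n^{-c})$, and in that case the output is $t$. This completes the proof of Theorem 1. ∎

## 5. Addendum: removing the logarithm

**Theorem 4.** *Over any field, with error probability $O(n^{-c})$, a nonsingular $t\times t$ submatrix of $A$ can be found in $O(|A|+k^\omega)$ operations. With no $k$ given, $r=\operatorname{rank}A$ and a nonsingular $r\times r$ submatrix can be found in $O(|A|+r^\omega)$ operations.*

*Proof.* For the first claim, by (2), it suffices to perform the task of Lemma 3 in $O(d\operatorname{size}(B)+t^\omega)$ operations. We use a recursion in the style of [BH, H].

Keep the $t$ given rows of $B$. Let $T_1,\dots,T_t$ be the given buckets, and let $C$ be the nonsingular matrix whose columns are their sums. Write $C_J$ for the columns of $C$ indexed by $J$.

The procedure $\mathrm{Pick}(P,J)$ receives a set $J$ of columns not yet overwritten, and a $|J|\times t$ matrix $P$ with $PC_J$ nonsingular. It overwrites each column $j\in J$ of $C$ with a single column from $T_j$, and leaves $PC_J$ nonsingular. The call $\mathrm{Pick}(I_t,\{1,\dots,t\})$ performs the task.

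- If $J=\{j\}$, then $P$ does not annihilate the sum of $T_j$. Scan $T_j$ for a column $b$ with $Pb\ne0$, and use it.
- Otherwise split $J$ into two halves, and treat each half $J'$ in turn. Using the current $C$, compute $G=(PC_J)^{-1}P$, so that $GC_J=I$. Let $Q$ consist of the rows of $G$ indexed by $J'$. Since $QC_{J'}=I$, we may call $\mathrm{Pick}(Q,J')$.

After this recursive call, the columns of $GC_J$ outside $J'$ are still those of the identity. Hence $\det(GC_J)=\det(QC_{J'})\ne0$, and $PC_J$ is still nonsingular.

The base cases cost $O(d\operatorname{size}(B)+t^2)$ in total. Any other call costs $O(t|J|^{\omega-1})$, excluding its recursive calls. The calls at depth $h$ therefore cost $O(t^\omega2^{-h(\omega-2)})$ together. This sums to $O(t^\omega)$, proving the first claim.

For the second claim, it remains to compute $r$. Run algorithm (a) for $k=1,2,4,\dots$, capped at $m$, until the answer is less than $k$ or $k=m$. Answers never exceed $r$, so $k\le2r$ throughout.

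To avoid rereading $A$ in every run, compute $\ell_1$ and $\ell_2$ with $k$ rounded up to the next number of the form $\lceil n^{j\delta}\rceil$, with $j$ an integer. Reuse $A_2$ while this number is unchanged. Only $O(1)$ matrices $A_2$ are then formed, each of dimensions $O(kn^{2\delta})$ and at cost $O(|A|+kn^{2\delta})$.

The rest of a run costs $O(k^2n^{4\delta}\log n+(k+\log n)^\omega)$. By (1), all runs together cost
$$O(|A|+r^2n^{5\delta}+r^\omega+\log^4n)=O(|A|+r^\omega).$$
Using $c+1$ in place of $c$ covers the union bound over the $O(\log n)$ runs. Finally, apply the first claim with $k=r$. ∎
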